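\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\tKO}{\widetilde{KO}{}}
\newcommand{\tKU}{\widetilde{KU}{}}
\newcommand{\DJK}{\mathcal{DJ}}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\ov}{\overline}

\begin{document}

\title[A short computation of some $KO^*$-rings]
{A short computation of the $KO^{*}$-rings of $BT^m$, the
Davis-Januszkiewicz spaces and $\sq^2$-acyclic toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the description, due to Astey et al., of the
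$KO^*$-rings of $BT^m$, of the Davis-Januszkiewicz spaces and of the
$\sq^2$-acyclic toric manifolds. The reduced complex $K$-theory of $BT^m$ is
the direct sum of an explicit subgroup and its conjugate. This fact and the
Bott sequence take the place of the Adams spectral sequence and of all stable
splittings. One of the two original families of relations is shown to be a
special case of the other.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A toric manifold is understood here in the sense of Davis and Januszkiewicz
\cite{dj}. It is a closed manifold $M^{2n}$ with a locally standard action of
the torus $T^n$, whose orbit space is a simple polytope $P$. Let $P$ have $m$
facets and let $K_P$ be the simplicial complex dual to its boundary. The Borel
construction gives a fibration
\begin{equation}\label{eqn:borel}
M^{2n}\xrightarrow{\ \iota\ }\DJK(K_P)\xrightarrow{\ p\ }BT^n .
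\end{equation}
Up to homotopy, its total space is a subcomplex of $BT^m=(\CP^\infty)^m$, and
such a subcomplex $\DJK(K)$ is defined for every simplicial complex $K$ on $m$
vertices. In complex $K$-theory, the ring of $BT^m$ is a power series ring and
the rings of $\DJK(K)$ and $M^{2n}$ are familiar quotients of it.

The corresponding results for real $K$-theory were obtained by Astey, Bahri,
Bendersky, Cohen, Davis, Gitler, Mahowald, Ray and Wood \cite{nine}, following
work of Civan and Ray \cite{cr} for $m=1$ and of Dobson \cite{dobson} for
$m=2$. Their central result, \cite[Theorem 3.2]{nine}, presents the ring
$KO^*(BT^m)$ by generators and two families of relations. From it they pass to
$\DJK(K)$ and to the toric manifolds without reduced $\sq^2$-homology. Later
papers, such as \cite{zib} and \cite{ccp}, refer to \cite{nine} for these
descriptions.

The proof in \cite{nine} splits $bo\wedge\CP^\infty$ by means of the Adams
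spectral sequence, passes to cohomology by $S$-duality and inverse limits, and
recognizes generators by their Adams filtration. The relations are verified by
adjoining square roots and summing binomial coefficients. The applications use
the stable splitting of \cite{bbcg} and the Adams spectral sequence
calculation of \cite{bb}. None of these steps is needed below. The same
results are proved in full as Theorems \ref{thm:groups}, \ref{thm:ring},
\ref{thm:dj} and \ref{thm:toric}, and no result of \cite{nine} is assumed.

The main tool is the Bott exact sequence of a pointed CW complex $Y$,
\begin{equation}\label{eqn:bott}
\cdots\xrightarrow{\ \eta\ }\tKO^{k}(Y)\xrightarrow{\ c\ }\tKU^{k}(Y)
\xrightarrow{\ r\circ v^{-1}\ }\tKO^{k+2}(Y)\xrightarrow{\ \eta\ }
\tKO^{k+1}(Y)\xrightarrow{\ c\ }\cdots ,
\end{equation}
for which see \cite{bous90}. The coefficient rings are $KU^*=\Z[v^{\pm1}]$ and
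\[
KO^*=\Z[\eta,\alpha,\beta^{\pm1}]/(2\eta,\ \eta^3,\ \eta\alpha,\
\alpha^2-4\beta),
\]
with $v,\eta,\alpha,\beta$ in degrees $-2,-1,-4,-8$. Complexification $c$ is
multiplicative, with $c(\alpha)=2v^2$ and $c(\beta)=v^4$. It is related to
realification $r$ and to complex conjugation by
\begin{equation}\label{eqn:cr}
cr(a)=a+\ov a,\qquad \ov{c(y)}=c(y),\qquad r(\ov a)=r(a),\qquad \ov v=-v .
\end{equation}

The idea of reading off $KO$-theory from conjugation on $KU$-theory is due to
Bousfield, \cite{bous90} and \cite[Lemma 4.7]{bous05}, and was applied to flag
varieties by Zibrowius \cite{zib}. Lemma \ref{lem:half} is essentially the
case of Bousfield's lemma in which Tate cohomology vanishes; it is proved
directly. The closest earlier observation is in \cite[Section 2.1]{zib}. There
$RO(T^m)$, whose completion is $KO^0(BT^m)$ \cite{as}, is identified with the
self-conjugate part of $R(T^m)$, and the reader is sent to \cite{nine} for
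generators and relations. The contribution here is the explicit decomposition
of Lemma \ref{lem:split}, an algebraic counterpart of the splitting of
$bo\wedge\CP^\infty$. It produces exactly the basis of \cite{nine}, for $BT^m$
and all the spaces $\DJK(K)$ at once. The relations then follow from the
quadratic equation satisfied by each generator of $KU^0(BT^m)$.

\section{The group structure}\label{sec:groups}

\subsection{Complex $K$-theory}
Let $N=\{1,\dots,m\}$ and let $x_i$ be the reduced class of the Hopf bundle
over the $i$-th factor of $BT^m$. Then $KU^0(BT^m)=\Z[[x_1,\dots,x_m]]$,
$KU^1(BT^m)=0$ and $(1+x_i)(1+\ov x_i)=1$. In terms of the self-conjugate
element $X_i=x_i+\ov x_i$,
\begin{equation}\label{eqn:three}
\ov x_i=X_i-x_i,\qquad x_i\ov x_i=-X_i,\qquad x_i^2=X_i(1+x_i).
\end{equation}
Throughout, the words ``span'' and ``basis'' allow formal infinite sums of
elements of one degree, with integer coefficients.

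For $S\subseteq N$ and a vector $e=(e_1,\dots,e_m)$ of non-negative integers,
set
\[
x_S=\prod_{i\in S}x_i,\qquad X^e=\prod_{i\in N}X_i^{e_i},\qquad
|e|=\sum_{i\in N} e_i .
\]
The \emph{support} of a product of factors $x_i$, $\ov x_i$ and $X_i$ is the
set of indices which occur in it. For $\sigma\subseteq N$, let
$R_\sigma=x_\sigma\,\Z[[x_i:i\in\sigma]]$ be the span of the monomials in
$x_1,\dots,x_m$ with support $\sigma$. It is stable under conjugation.

Let $\widehat{BT}^m$ be the smash product of $m$ copies of $\CP^\infty$. For a
simplicial complex $K$ on $N$, let $\DJK(K)\subseteq BT^m$ consist of the
points whose coordinates differing from the base point are indexed by a face
of $K$. When $Y$ is $BT^m$, $\widehat{BT}^m$ or $\DJK(K)$, it is standard that
\begin{equation}\label{eqn:ku}
\tKU^*(Y)=\bigoplus_{\sigma\in\Sigma(Y)}R_\sigma[v^{\pm1}],
\end{equation}
where $\Sigma(Y)$ consists, respectively, of all non-empty subsets of $N$, of
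$N$ alone, or of the non-empty faces of $K$. Indeed, $Y$ has one
even-dimensional cell for each monomial with support in $\Sigma(Y)$, besides
the base point, and these monomials form a basis by the skeletal filtration.
If $\sigma\notin K$, then $x_\sigma$ restricts to zero on $\DJK(K)$, because
that space is covered by the subcomplexes on which the $i$-th coordinate is
the base point, for $i\in\sigma$.

\subsection{From $KU$-theory to $KO$-theory}
The additive calculation consists of two lemmas.

\begin{lem}\label{lem:half}
Suppose that $\tKU^*(Y)=V\oplus\ov V$ for a graded subgroup $V$. Then $\eta$
acts trivially on $\tKO^*(Y)$, and both of the maps
\[
V\xrightarrow{\ r\ }\tKO^*(Y)\xrightarrow{\ c\ }
\{a\in\tKU^*(Y):\ov a=a\}
\]
are isomorphisms.
\end{lem}

\begin{proof}
A self-conjugate element is uniquely of the form $b+\ov b$ with $b\in V$, so
the composite $cr$ is an isomorphism. By \eqref{eqn:bott}, it follows that
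\[
\tKO^*(Y)=r(V)+\ker c=r(V)+\eta\,\tKO^*(Y).
\]
Since $\eta r=0$, multiplication by $\eta$ and by $\eta^2$ gives
\[
\eta\,\tKO^*(Y)=\eta^2\,\tKO^*(Y)=\eta^3\,\tKO^*(Y)=0 .
\]
So $c$ is injective, and both maps are isomorphisms.
\end{proof}

\begin{lem}\label{lem:split}
Let $\sigma\neq\emptyset$. The products $X^ex_S$ with support $\sigma$ form a
basis of $R_\sigma$. If $V_\sigma$ is the span of those for which
$\min(\sigma)\in S$, then
\[
R_\sigma=V_\sigma\oplus\ov{V_\sigma}.
\]
\end{lem}

\begin{proof}
By \eqref{eqn:three}, the product $X^ex_S$ lies in $R_\sigma$ and has lowest
term $x_S\prod_j x_j^{2e_j}$. Every monomial of support $\sigma$ arises in
this way exactly once, which proves the first assertion.

Let $i=\min(\sigma)$ and let $U$ be the group of series
$\sum_{k\geq0}X_i^k u_k$ with $u_k\in R_{\sigma\setminus\{i\}}$. Sorting the
basis according to whether $i\in S$ gives
\[
R_\sigma=x_iU\oplus X_iU,\qquad V_\sigma=x_iU .
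\]
As $\ov x_i=X_i-x_i$, this may be rewritten as
$R_\sigma=x_iU\oplus\ov x_iU$. Finally, $\ov U=U$, so
$\ov x_iU=\ov{V_\sigma}$.
\end{proof}

The generators of \cite{nine} are recalled next.

\begin{defin}\label{def:gens}
For $S\subseteq N$ and $s\in\Z$, set
\begin{enumerate}
\item $X_S^{(s)}=v^sx_S+\ov{v^sx_S}$, so that $X_i=X_{\{i\}}^{(0)}$;
\item $\gamma=v^2$, so that $X_S^{(s+2)}=\gamma X_S^{(s)}$,
$X_\emptyset^{(0)}=2$ and $X_\emptyset^{(1)}=0$;
\item $\Pi_S=\prod_{i\in S}X_i$ and $\Lambda=\Z[[X_1,\dots,X_m]]$;
\item $\mathcal G_1=\{X^eX_S^{(s)}: S\neq\emptyset,\ s\in\Z,\
e_i=0\text{ for } i<\min(S)\}$.
\end{enumerate}
The support of $X^eX_S^{(s)}$ is defined to be that of $X^ex_S$.
\end{defin}

\begin{thm}\label{thm:groups}
Let $Y$ be $BT^m$, $\widehat{BT}^m$ or $\DJK(K)$. Then $r$ maps $\tKU^*(Y)$
onto $\tKO^*(Y)$, and $c$ identifies $\tKO^*(Y)$ with the ring of
self-conjugate elements of $\tKU^*(Y)$. The elements of $\mathcal G_1$ with
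support in $\Sigma(Y)$ form a basis of this ring, and $\eta,\alpha,\beta$ act
on it as $0,2\gamma,\gamma^2$.
\end{thm}

\begin{proof}
By \eqref{eqn:ku} and Lemma \ref{lem:split}, Lemma \ref{lem:half} applies with
$V=\bigoplus_{\sigma\in\Sigma(Y)}V_\sigma[v^{\pm1}]$. The map $cr$ sends the
basis element $v^sX^ex_S$ of $V$ to $X^eX_S^{(s)}$.
\end{proof}

This identification is made from now on. Thus $r(a)=a+\ov a$ for reduced
classes $a$, and $X_S^{(s)}=r(v^sx_S)$ for $S\neq\emptyset$. The unreduced
ring is $KO^*\oplus\tKO^*(Y)$. Theorem \ref{thm:groups} contains
\cite[Corollary 3.4]{nine}, and the case of the smash product gives
\cite[Theorems 2.7 and 3.6]{nine}.

\begin{cor}\label{cor:smash}
The group $\tKO^{-2s}(\widehat{BT}^m)$ is a free $\Lambda$-module on the
classes $\Pi_{N\setminus S}X_S^{(s)}$ with $1\in S\subseteq N$. Moreover,
\[
\tKO^{*}(\widehat{BT}^m)\cong\prod_{k\geq1}\tKU^{*+4k}(\widehat{BT}^{m-1}).
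\]
\end{cor}

\begin{proof}
The first statement lists the elements of $\mathcal G_1$ with support $N$.
Since $V_N=x_1U$ in the proof of Lemma \ref{lem:split}, the second isomorphism
is given by $(a_k)\mapsto r\big(\sum_k v^{2k}x_1X_1^{k-1}a_k\big)$, where the
$a_k$ are series in $x_2,\dots,x_m$.
\end{proof}

\noindent The product here is the completed sum which appears in \cite{nine}.

\section{The algebra $KO^*(BT^m)$}\label{sec:ring}

\subsection{Notation and statement of results}
Let $F$ be the graded power series ring over $\Z[\gamma^{\pm1}]$,
$|\gamma|=-4$, on indeterminates $X_S^{(0)}$ and $X_S^{(1)}$ of degrees $0$
and $-2$, where $\emptyset\neq S\subseteq N$. Its elements are finite sums of
homogeneous series. Let $F_+$ be the ideal of series without constant term.
The symbols $X_i$, $\Pi_S$, $X_\emptyset^{(s)}$ and $X_S^{(s)}$, for all
$s\in\Z$, are interpreted in $F$ by the rules of Definition \ref{def:gens}.

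\begin{thm}\label{thm:ring}
The graded ring $\tKO^*(BT^m)$ is the quotient of $F_+$ by the relations
\begin{equation}\tag{I}
\begin{split}
X_{A\cup B}^{(s)}X_{A\cup C}^{(t)}=\Pi_A\Big[&\sum_{T\subseteq A}
X_{T\cup B\cup C}^{(s+t)}\\
&+(-1)^{s+|A\cup B|}\sum_{S\subseteq B}(-1)^{|S|}\,\Pi_S\,
X_{C\cup(B\setminus S)}^{(s+t)}\Big],
\end{split}
\end{equation}
where $A,B,C$ are disjoint, possibly empty, subsets of $N$ and
$s,t\in\{0,1\}$.
\end{thm}

Multiplication by powers of $\gamma$ extends (I) to all $s,t\in\Z$. For
$i\notin W$, the case $A=\emptyset$, $B=W$, $C=\{i\}$, $t=0$ of (I) reads,
with $T=W\setminus S$,
\begin{equation}\tag{II}
X_iX_W^{(s)}=X_{\{i\}\cup W}^{(s)}+(-1)^s\sum_{T\subseteq W}(-1)^{|T|}\,
\Pi_{W\setminus T}\,X_{\{i\}\cup T}^{(s)} .
\end{equation}
The second family of relations in \cite[Theorem 3.2]{nine} is (II) with
$i<\min(W)$ and $|W|>1$. So Theorem \ref{thm:ring} implies that theorem, whose
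right-hand side is an augmentation ideal and describes the reduced ring. It
shows also that the second family may be omitted.

\subsection{The proof of relations (I)}
For any $a,b\in KU^*(BT^m)$,
\begin{equation}\label{eqn:product}
(a+\ov a)(b+\ov b)=(ab+\ov ab)+\ov{(ab+\ov ab)} .
\end{equation}
Take $a=v^sx_Ax_B$ and $b=v^tx_Ax_C$. The identities \eqref{eqn:three} give
\begin{align*}
ab&=v^{s+t}\,\Pi_A\,x_Bx_C\prod_{i\in A}(1+x_i),\\
\ov ab&=(-1)^{s+|A\cup B|}\,v^{s+t}\,\Pi_A\,x_C\prod_{i\in B}(x_i-X_i).
\end{align*}
When the two products are multiplied out, \eqref{eqn:product} becomes (I).
\hfill$\square$

\subsection{The proof of Theorem \ref{thm:ring}}
Substitution defines a continuous homomorphism
$\varphi\colon F_+\to\tKO^*(BT^m)$, which is onto by Theorem
\ref{thm:groups}. Its kernel contains the ideal $\mathfrak a$ generated by the
relations (I). This ideal is closed. Indeed, setting $\gamma=1$ identifies
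$F^0\oplus F^{-2}$ with a power series ring over $\Z$ in finitely many
variables, in which every ideal is closed by Krull's intersection theorem.
Since $\mathcal G_1$ is a basis of $\tKO^*(BT^m)$, it suffices to show that
every homogeneous element of $F_+$ is congruent modulo $\mathfrak a$ to a
formal sum of terms from $\mathcal G_1$.

Assign to an expression $X^eX_W^{(s)}$, with $W$ possibly empty, the weight
$2|e|+|W|$. Each term on the right of (I) has weight at least
$|A\cup B|+|A\cup C|$. By induction, a product of $k\geq1$ indeterminates and
a power of $\gamma$ is therefore congruent to a finite integral combination of
expressions $X^eX_W^{(s)}$ of weight at least $k$.

Suppose that one of these is not in $\mathcal G_1$. Then $e\neq0$, and the
least index $i$ with $e_i>0$ is smaller than every element of $W$. Apply (II)
once to the factor $X_iX_W^{(s)}$. In each resulting term, $i$ is the least
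index which occurs, and it belongs to the subscript $\{i\}\cup T$ or
$\{i\}\cup W$. So all these terms are in $\mathcal G_1$.

This step lowers $|e|$ by at most one. Hence the terms obtained from a product
of $k$ indeterminates satisfy $|e|\geq(k-m)/2-1$. This bound tends to infinity
with $k$, so the reduction may be applied term by term to a series. The result
is congruent to the given series because $\mathfrak a$ is closed.
\hfill$\square$

\begin{exm}
The reduction just described multiplies any two basis elements, including
those of Corollary \ref{cor:smash}. For instance, (I) with $A=\{1\}$,
$B=\emptyset$, $C=\{2\}$ and (II) with $i=1$, $W=\{2\}$ give
\[
X_{\{1\}}^{(1)}X_{\{1,2\}}^{(1)}=\gamma X_1\big(2X_2+X_{\{1,2\}}^{(0)}\big),
\qquad
X_1X_{\{2\}}^{(1)}=2X_{\{1,2\}}^{(1)}-X_2X_{\{1\}}^{(1)} .
\]
\end{exm}

\subsection{The second set of generators}
For exponent vectors $I$ and $J$, not both zero, set
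$[I,J]^{(s)}=r(v^sx^I\ov x^{J})$. As in \cite[Section 4]{nine}, let
$\mathcal G_2$ consist of those classes for which $I\cdot J=0$ and the first
non-zero entry of $I-J$ is positive. The set $\mathcal G_2$ contains every
$[I,0]^{(s)}$, so it spans $\tKO^*(BT^m)$ because $r$ is onto. The three
relations among these classes in \cite[Theorem 4.1]{nine} are, as there, the
identities $r(\ov a)=r(a)$, $x_i\ov x_i=-x_i-\ov x_i$ and \eqref{eqn:product}
applied to monomials.

\section{The Davis-Januszkiewicz spaces}\label{sec:dj}

Let $K$ be a simplicial complex on $N$. The Stanley-Reisner ideal
$I_K\subseteq KU^*(BT^m)$ is generated by the $x_\sigma$ with
$\sigma\notin K$. Following \cite{nine}, let $SR_{KO}$ be the ideal of
$KO^*(BT^m)$ generated by those $[I,J]^{(s)}\in\mathcal G_2$ for which the
support of $x^I\ov x^J$ is not a face of $K$. The next result is
\cite[Proposition 5.5 and Theorem 5.6]{nine}.

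\begin{thm}\label{thm:dj}
The ideal $SR_{KO}$ is equal to $r(I_K)$, and restriction induces an
isomorphism of $KO^*$-algebras
\[
KO^*(BT^m)/SR_{KO}\;\cong\;KO^*(\DJK(K)).
\]
\end{thm}

\begin{proof}
Restriction annihilates $I_K$ and hence $r(I_K)$. An element of
$\mathcal G_1$ whose support is not in $K$ lies in $r(I_K)$, and the remaining
elements restrict to a basis of $\tKO^*(\DJK(K))$ by Theorem \ref{thm:groups}.
So restriction is onto with kernel $r(I_K)$. In particular, $r(I_K)$ is an
ideal, and it contains the generators of $SR_{KO}$.

Conversely, the $x_T$ with $T\subseteq N$ generate $KU^0(BT^m)$ over
$\Lambda$, by Lemma \ref{lem:split}. So the part of $I_K$ in degree $-2s$ is
generated over $\Lambda$ by the finitely many monomials $v^sx_\sigma x_T$ with
$\sigma\notin K$. The map $r$ is $\Lambda$-linear and sends each of these to a
generator $[I,0]^{(s)}$ of $SR_{KO}$. As $\Lambda\subseteq KO^0(BT^m)$, it
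follows that $r(I_K)\subseteq SR_{KO}$.
\end{proof}

\begin{rem}
For a face $\tau\in K$, restriction to $BT^\tau$ keeps the basis elements with
support contained in $\tau$ and annihilates the others. This gives the
description $KO^*(\DJK(K))\cong\lim_{\tau\in K}KO^*(BT^\tau)$ of
\cite[Theorem 5.8]{nine} as well.
\end{rem}

\section{Toric manifolds}\label{sec:toric}

\subsection{Background}
Let $M=M^{2n}$ be a toric manifold and let $K=K_P$. Three standard facts are
required.
\begin{enumerate}
\item The integral cohomology of $M$ is free and concentrated in even degrees
\cite[Theorem 3.1]{dj}.
\item In the fibration \eqref{eqn:borel}, the map
$\iota^*\colon KU^*(\DJK(K))\to KU^*(M)$ is onto, and its kernel is the ideal
$J^{KU}$ generated by $p^*\tKU^*(BT^n)$; see \cite{br}, \cite{cr} and
\cite{su}.
\item In the Atiyah-Hirzebruch spectral sequence for $KO$-theory, the
differential $d_2$ leaving the row $q$ is $\sq^2$ preceded by reduction modulo
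$2$ if $q\equiv0\pmod 8$, and is $\sq^2$ if $q\equiv-1\pmod 8$ \cite{fujii}.
\end{enumerate}
The manifold $M$ is \emph{$\sq^2$-acyclic} if $\widetilde H^*(M;\Z/2)$ has no
homology with respect to $\sq^2$. Such manifolds are characterized
combinatorially in \cite{ccp}.

\subsection{The $KO^*$-rings of $\sq^2$-acyclic toric manifolds}
The last result is \cite[Theorem 6.5]{nine}. The second paragraph of its proof
is a form of the diagram chase given there. The first replaces the appeal to
\cite{bb} by the usual application of (3).

\begin{thm}\label{thm:toric}
If $M$ is $\sq^2$-acyclic, then $r(J^{KU})$ is an ideal and $\iota^*$ induces
an isomorphism of $KO^*$-algebras
\[
KO^*(\DJK(K))\big/r(J^{KU})\;\cong\;KO^*(M).
\]
\end{thm}

\begin{proof}
By (1), the terms of odd total degree in the spectral sequence for
$\tKO^*(M)$ lie in the rows $q\equiv-1\pmod8$, and reduction modulo $2$ is
onto. By (3), the $E_3$-term in each such row is the $\sq^2$-homology of
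$\widetilde H^*(M;\Z/2)$, which is zero. So $\tKO^*(M)$ is concentrated in even
degrees and $\eta$ acts trivially on it. By \eqref{eqn:bott}, the map
$r\colon\tKU^*(M)\to\tKO^*(M)$ is then onto, with kernel
\begin{equation}\label{eqn:ker}
v^{-1}c\,\tKO^*(M)=v^{-1}cr\,\tKU^*(M)=\{b-\ov b: b\in\tKU^*(M)\}.
\end{equation}
The last equality uses $\ov v=-v$.

Since $\iota^*r=r\iota^*$, it follows from (2) that $\iota^*$ is onto in
$KO$-theory and annihilates $r(J^{KU})$. An element $y$ of its kernel is
reduced, so $y=r(a)$ with $a\in\tKU^*(\DJK(K))$ by Theorem \ref{thm:groups}.
Then $r(\iota^*a)=0$. By \eqref{eqn:ker} and (2), there is a class
$b\in\tKU^*(\DJK(K))$ with $\iota^*a=\iota^*(b-\ov b)$. Hence
$a-b+\ov b\in J^{KU}$, and $y=r(a-b+\ov b)$ lies in $r(J^{KU})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{nine} L.~Astey, A.~Bahri, M.~Bendersky, F.~R.~Cohen, D.~M.~Davis,
S.~Gitler, M.~Mahowald, N.~Ray and R.~Wood, \emph{The $KO^*$-rings of $BT^m$,
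the Davis-Januszkiewicz spaces and certain toric manifolds}, J. Pure Appl.
Algebra \textbf{218} (2014), 303--320. Statements are cited by their numbers
in arXiv:1007.0069.

\bibitem{as} M.~F.~Atiyah and G.~B.~Segal, \emph{Equivariant $K$-theory and
completion}, J. Differential Geometry \textbf{3} (1969), 1--18.

\bibitem{bb} A.~Bahri and M.~Bendersky, \emph{The $KO$-theory of toric
manifolds}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1191--1202.

\bibitem{bbcg} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler, \emph{The
polyhedral product functor: a method of decomposition for moment-angle
complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010),
1634--1668.

\bibitem{bous90} A.~K.~Bousfield, \emph{A classification of $K$-local
spectra}, J. Pure Appl. Algebra \textbf{66} (1990), 121--163.

\bibitem{bous05} A.~K.~Bousfield, \emph{On the $2$-primary $v_1$-periodic
homotopy groups of spaces}, Topology \textbf{44} (2005), 381--413.

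\bibitem{br} V.~Buchstaber and N.~Ray, \emph{An invitation to toric topology:
vertex four of a remarkable tetrahedron}, Contemp. Math. \textbf{460} (2008),
1--27.

\bibitem{ccp} L.~Cai, S.~Choi and H.~Park, \emph{On the $KO$-groups of toric
manifolds}, Algebr. Geom. Topol. \textbf{20} (2020), 2589--2607.

\bibitem{cr} Y.~Civan and N.~Ray, \emph{Homotopy decompositions and $K$-theory
of Bott towers}, $K$-Theory \textbf{34} (2005), 1--33.

\bibitem{dj} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter
orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{dobson} A.~Dobson, \emph{$KO$-theory of Thom complexes}, thesis,
University of Manchester, 2007.

\bibitem{fujii} M.~Fujii, \emph{$K_O$-groups of projective spaces}, Osaka J.
Math. \textbf{4} (1967), 141--149.

\bibitem{su} P.~Sankaran and V.~Uma, \emph{$K$-theory of quasi-toric
manifolds}, Osaka J. Math. \textbf{44} (2007), 71--89.

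\bibitem{zib} M.~Zibrowius, \emph{$KO$-rings of full flag varieties}, Trans.
Amer. Math. Soc. \textbf{367} (2015), 2997--3016.

\end{thebibliography}

\end{document}
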